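# TAILOR-MADE TESTS WITH ARBITRARILY MANY NUISANCE PARAMETERS

Claude

*Autonomous unpublished manuscript*

We show that the nuisance parameters of the classical goodness-of-fit hypotheses cost only a bounded number of observations, however many of them there are. In every dimension and against every alternative, normality and mutual independence admit exact tests whose sample size is within a constant factor of that of the Neyman–Pearson test against the nearest null distribution. For normality the two tests have asymptotically the same power, uniformly over all dimensions and all alternatives. The results extend to decomposable graphical hypotheses, where the size of the largest separator replaces the number of parameters. They rest on one inequality for the information carried by a sufficient statistic.

**1. Introduction.** A goodness-of-fit hypothesis is seldom a single distribution. An investigator who asks whether a vector is Gaussian, or whether its components are independent, leaves a covariance matrix or a list of marginals unspecified. Since no test has good power in more than a few directions [13], the investigator must also decide which departures matter most. The benchmark is then the test that an oracle, who is told the nuisance parameters, would build for those departures. We ask how much is lost without the oracle when the nuisance parameters are too many to be estimated.

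Bickel, Ritov and Stoker [3] showed that nothing need be lost in the usual asymptotic setting. They combine efficient scores in chosen directions and take critical values from a bootstrap. Their theory fixes the null distribution, and needs an estimate of it that is efficient or converges faster than $n^{-1/4}$. More generally, the available methods are of two kinds.

(i) Those which first locate the null distribution. These include plug-in score tests and the covering tests of Le Cam [18] and Birgé [4]. Their power is well understood, but the guarantees deteriorate with the size of the model [21]. Covering the Gaussian laws on $\mathbf R^d$, for example, multiplies the bound on the sample size by about $d^2$. Tests of normality designed for large $d$, such as [5], need conditions on the covariance matrix.

(ii) Those which condition on a sufficient statistic, such as permutation tests [19] and rotation tests [17]; see [2] for an approximate version. Their level is exact in any dimension. Their power has been studied for fixed distributions [11], or for particular statistics and models [7, 16].

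The loss can be total. For conditional independence given a continuous variable, no valid test has power against any alternative [23].

We show that for the two hypotheses worked out in [3], normality and independence, and for a large family containing them, the loss is bounded independently of the dimension. For a hypothesis $\mathcal P_0$ and an alternative $Q$ put

$$\rho(Q,P)=\int\sqrt{dQ\,dP},\qquad D(Q)=\inf_{P\in\mathcal P_0}\{-2\log\rho(Q,P)\}.$$

A test based on $n$ i.i.d. observations, with both error probabilities at most $\alpha$, must have $\rho(Q,P)^n\le2\sqrt\alpha$ for every null $P$. So even the oracle needs $D(Q)^{-1}\log(1/4\alpha)$ observations. We construct a $p$-value, valid under every null distribution, such that

$$E_Q\,p\le\exp\{-(n-\nu)\min(D(Q),1/\nu)\}.\tag{1}$$

Here $\nu=186$ for normality and $\nu=62$ for mutual independence. There is no condition on $Q$ or on the dimension. By Markov's inequality, $\nu+2\max(D(Q)^{-1},\nu)\log(1/\alpha)$ observations suffice.

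For normality we also remove the constant factor. The best power of an exact test differs from the Neyman–Pearson envelope by a quantity that tends to zero with $n$, uniformly over all dimensions and alternatives. We show further that conditional resampling calibrates arbitrary statistics, including the score statistics of [3], without any estimate of the nuisance parameters. A by-product is a dimension-free stability theorem for the Kac–Bernstein characterization of the Gaussian law.

The closest earlier results that we know concern independence. The order of magnitude of the sample size in that case can be deduced by applying the product test of Harrow and Montanaro [10] to the square root of the density. For two variables, the information in the two unordered marginal samples was computed in work on the broken sample problem [1, 14]. Han and Niles-Weed [9] give related dimension-free bounds for permutation mixtures. Correcting a score by terms of higher order is an idea of [22, 24]. Passing from a local to a global estimate along a flow is familiar from the stability theory of functional inequalities [8].

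Our tests are tailored, in that the alternative or the statistic is chosen in advance; it is the null hypothesis that is unrestricted. We do not treat curved hypotheses, such as copula or index models, and we have not optimized constants.

Section 2 gives the heuristics. Section 3 develops the general theory under a single quantitative condition. Section 4 verifies the condition and states the main results, Theorems 4.1 and 4.2. The longer proofs are in the Appendix.

## 2. Heuristics.

2.1. *The bias of an oracle test.* Let $X=(U,V)$ and $P=P_U\times P_V$. Let $h$ be an efficient score for independence at $P$, that is, a function with conditional mean zero given either coordinate. The oracle uses $n^{-1}\sum h(X_i)$. Under another product law $P'$ this has mean

$$\iint h\,d(P'_U-P_U)\,d(P'_V-P_V).$$

The bias is of second order, but it can be neglected only if $P'$ is within $o(n^{-1/4})$ of $P$. In a large model the data cannot confirm that.

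The bias is, however, much easier to estimate than $P'$ is. The statistic $n^{-2}\sum_{i,i'}h(U_i,V_{i'})$ is unbiased for it under every product law, and has standard deviation $\|h\|/n$ under $P$. This is the permutation mean of the oracle's statistic. Of the information $n\|h\|^2$ in $\sum h(X_i)$, conditioning thus removes one observation's worth.

2.2. *From scores to likelihoods.* Suppose that in samples of some size $m$, conditioning removes at most half of the information in any efficient score. We shall see that every efficient score then has the same conditional mean as a degenerate kernel of order at least two. A product of $j$ scores can be replaced by a kernel of order at least $2j$. The conditional mean of the whole likelihood ratio is consequently bounded by a geometric series that does not involve $n$. This handles alternatives within a fixed distance of the hypothesis. A more distant alternative is brought to that distance by adding noise which preserves the hypothesis.

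## 3. Conditional score tests.

3.1. *The testing paradigm.* Let $X_1,\dots,X_n$ be i.i.d. on a standard Borel space. Let $\mathcal T$ be a linear space of measurable functions that contains the constants and is contained in $L_2(P)$ for every $P\in\mathcal P_0$. Let $\mathcal S_n$ be the $\sigma$-field generated by the sums $\sum_{i\le n}t(X_i)$, $t\in\mathcal T$. We assume throughout:

(C0) For each $n$ there is a Markov kernel $\Pi_n$ which is a regular conditional distribution of the sample given $\mathcal S_n$ under every $P\in\mathcal P_0$.

We also write $\Pi_n$ for the conditional expectation. The *conditional $p$-value* of a statistic $T$ is

$$p(x)=\Pi_n(x,\{T\ge T(x)\}).$$

It is *valid*, meaning that $P^n(p\le a)\le a$ for all $a$ and all $P\in\mathcal P_0$. Computing it in the usual way from $B$ resamples preserves validity and adds at most $1/(B+1)$ to its mean.

Fix $P\in\mathcal P_0$. Unmarked norms, inner products and expectations refer to $P$ or its powers. The tangent space $\dot{\mathcal P}_0$ is the closure of the centered members of $\mathcal T$. Its orthogonal complement in $L_2^0(P)$ is the space $\dot{\mathcal P}_0^\perp$ of efficient scores. We write $v^{\otimes n}=\prod_{i\le n}v(X_i)$, and $H^2(Q,P)=2-2\rho(Q,P)$ for the squared Hellinger distance. Our one quantitative condition, for an integer *block size* $m$, is:

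(C1) For all $w\in\dot{\mathcal P}_0^\perp$, $\quad\big\|\Pi_m\sum_{i\le m}w(X_i)\big\|^2\le\frac m2\|w\|^2$.

3.2. *General theorems.* The following inequality says that the sufficient statistic sees the tangential part of a perturbation $n$ times, and its efficient part only $m$ times.

THEOREM 3.1. *Assume* (C1). *Let $v=t+u$, where $t\in\dot{\mathcal P}_0$ and $u\in\dot{\mathcal P}_0^\perp$ may be complex valued, and put*

$$\sigma^2=n\|t\|^2+m\|u\|^2 .$$

*If $\sigma^2\le1/30$, then*

$$\big\|\Pi_n(1+v)^{\otimes n}-1\big\|^2\le30\,\sigma^2 .\tag{2}$$

PROOF. Let $f=\sum_Af_A$ be the Hoeffding decomposition of a function of $N$ observations, and put $\|f\|_\lambda^2=\sum_A\lambda^{|A|}\|f_A\|^2$. This norm is multiplicative over tensor products. We first show that

$$\|\Pi_nf\|\le\|f\|_{N/n},\qquad N\le n.\tag{3}$$

Since $\mathcal S_n$ is permutation invariant, we may replace $f$ by its symmetrization over $X_1,\dots,X_n$. Components of different orders remain orthogonal. If $|A|=r$, the symmetrization of $f_A$ is an average of $\binom nr$ orthogonal functions of norm at most $\|f_A\|$. By Cauchy–Schwarz, the symmetrized component of order $r$ has squared norm at most $\binom Nr\binom nr^{-1}\sum_{|A|=r}\|f_A\|^2$. As $\binom Nr/\binom nr\le(N/n)^r$, this gives (3).

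Next we replace $v$ by a kernel. For $w\in L_2^0(P)$ write $W=\sum_{i\le m}w(X_i)$ and define $Kw(X_1)=E[\Pi_mW\mid X_1]$. Then

$$\langle Kw,w'\rangle=m^{-1}\langle\Pi_mW,\Pi_mW'\rangle .$$

So $K$ is self-adjoint and nonnegative, and it is the identity on $\dot{\mathcal P}_0$. It therefore preserves $\dot{\mathcal P}_0^\perp$, where $0\le K\le1/2$ by (C1). Take $w=(I-K)^{-1}u$ and

$$b=\frac1m\Big\{\sum_{i\le m}v(X_i)-W+\Pi_mW\Big\}.$$

Then $Eb=0$ and $\Pi_mb=\Pi_mv(X_1)$. Since $v-w+Kw=t$, the first-order component of $b$ is $m^{-1}\sum t(X_i)$. The remaining components sum to $m^{-1}\{\Pi_mW-\sum Kw(X_i)\}$, whose squared norm is

$$m^{-1}\big(\langle Kw,w\rangle-\|Kw\|^2\big)=m^{-1}\langle K(I-K)^{-1}u,u\rangle\le\|u\|^2/m .$$

Hence, for $\lambda\le1$,

$$\|b\|_\lambda^2\le(\lambda\|t\|^2+\lambda^2\|u\|^2)/m.\tag{4}$$

By symmetry,

$$\Pi_n(1+v)^{\otimes n}-1=\sum_{j=1}^n\binom nj\Pi_nv^{\otimes j}.$$

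Suppose that $mj\le n$, and place the $j$ factors in disjoint blocks of $m$ observations. The $\sigma$-field $\mathcal S_n$ depends on each block only through the $\mathcal S_m$ of that block. So $\Pi_nv^{\otimes j}=\Pi_nb^{\otimes j}$. By (3) and (4) with $\lambda=mj/n$, the $j$th term has norm at most

$$(en/j)^j\|b\|_\lambda^j\le e^j\big(n\|t\|^2/j+m\|u\|^2\big)^{j/2}\le(e\sigma)^j.$$

Suppose instead that $mj>n$. The symmetrization of $v^{\otimes j}$ has norm $\binom nj^{-1/2}\|v\|^j$. So the $j$th term has norm at most $(en\|v\|^2/j)^{j/2}$, which is again at most $(e\sigma)^j$.

Since $4e^2<30$, we have $e\sigma\le1/2$, and the series is bounded by $2e\sigma$. □

NOTES. 1. The block size is the right measure of cost. If $m>1$ is the smallest integer satisfying (C1), take $n=m-1$ and let $v$ tend to zero along a suitable efficient direction. The left side of (2) is then eventually larger than $(m-1)\|v\|^2/2$.

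2. In asymptotic statements the sample space, the hypothesis, $P=P_n$ and $m=m_n$ may all change with $n$. Suppose that $m_n=o(n)$, that $\|\psi_n-1\|=O(n^{-1/2})$ and $|E\psi_n|\le1$, and that the projection of $\psi_n$ on $\dot{\mathcal P}_0$ has norm $o(n^{-1/2})$. Applying (2) to $v=\psi_n/E\psi_n-1$ gives

$$\big\|\Pi_n\psi_n^{\otimes n}-(E\psi_n)^n\big\|\to0.\tag{5}$$

3.3. *Setting critical values.* We compare $p$ with the oracle's $p$-value $p^0(x)=P^n(T\ge T(x))$. The first result needs no assumption on the statistic.

THEOREM 3.2. *Assume* (C1). *Let $Q$ give the same expectation as $P$ to every member of $\mathcal T$, and let $\chi^2(Q,P)\le1/(30m)$. Then for every $n$,*

$$\chi^2\big(Q^n|_{\mathcal S_n},P^n|_{\mathcal S_n}\big)\le30m\,\chi^2(Q,P).$$

*Moreover, for every statistic $T$ and every $a\in(0,1)$,*

$$E_Q\,p\le Q^n(p^0>a)+a+\sqrt a .$$

PROOF. The first claim is (2) with $v=dQ/dP-1\in\dot{\mathcal P}_0^\perp$. For the second, let $A=\{p^0\le a\}$. Then $P^n(A)\le a$, and $p\le\Pi_n1_A$ on $A$. By the first claim and Cauchy–Schwarz, $E_Q\Pi_n1_A\le a+\|\Pi_n1_A\|\le a+\sqrt a$. □

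Suppose, then, that tests of the simple hypothesis $P$ have errors tending to zero uniformly over some class of such alternatives. Their conditional versions are exact for all of $\mathcal P_0$ and are uniformly consistent over the same class, with the same sample sizes.

For the score statistics of [3] the limiting power is unchanged as well. Let $h_{n1},h_{n2},\dots$ be orthonormal efficient scores at $P_n$, with $(h_{nj}^2)_n$ uniformly integrable for each $j$. Given weights with $\sum\lambda_j^2<\infty$, define the random elements of $\ell_2$

$$\mathbb Z_n=\Big(\lambda_jn^{-1/2}\sum_ih_{nj}(X_i)\Big)_{j\ge1},\qquad\mathbb Z=(\lambda_j\xi_j)_{j\ge1},$$

where the $\xi_j$ are independent standard normal variables.

THEOREM 3.3. *Assume* (C1) *with $m_n=o(n)$. Let $T$ be continuous on $\ell_2$, and let $G(c)=\Pr(T(\mathbb Z)\ge c)$ be continuous. Then the conditional $p$-value of $T(\mathbb Z_n)$ equals $G(T(\mathbb Z_n))+o_P(1)$, under $P_n^n$ and under every contiguous sequence.*

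PROOF. Let $h_n$ be a fixed finite linear combination of the $h_{nj}$ and let $\psi_n=\exp(ih_n/\sqrt n)$. By uniform integrability, $\|\psi_n-1-ih_n/\sqrt n\|=o(n^{-1/2})$, so (5) applies. By the Lindeberg theorem, the finite-dimensional conditional characteristic functions of $\mathbb Z_n$ converge in probability to those of $\mathbb Z$.

The coordinates beyond the $q$th have total second moment $\sum_{j>q}\lambda_j^2$. By Markov's inequality they are also conditionally negligible as $q\to\infty$. The conditional law of $\mathbb Z_n$ thus converges weakly in probability to that of $\mathbb Z$. The conditional distribution function of $T(\mathbb Z_n)$ converges uniformly, since its limit is continuous. □

3.4. *Power.* Fix $\alpha\in(0,1)$. Let $\beta_n(\mathcal P,Q)$ be the supremum of the power at $Q$ over all tests whose level is at most $\alpha$ at every member of $\mathcal P$. For $P\in\mathcal P_0$ we have $\beta_n(\mathcal P_0,Q)\le\beta_n(P,Q)$, the Neyman–Pearson power. Let $Q_n\ll P_n$ and $f_n=(dQ_n/dP_n)^{1/2}-1$. We use the following conditions.

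(E0) $\|f_n\|=O(n^{-1/2})$, and the projection of $f_n$ on $\dot{\mathcal P}_0$ has norm $o(n^{-1/2})$.

(E1) $nEf_n^21\{|f_n|>\delta\}\to0$ for every $\delta>0$.

(E2) $\|t\|_4\le C\|t\|$ for all $t\in\dot{\mathcal P}_0$, with $C$ independent of $n$.

THEOREM 3.4. *Assume* (C1) *with $m_n=o(n)$,* (E0), *and either* (E1) *or* (E2). *Then*

$$\beta_n(P_n,Q_n)-\beta_n(\mathcal P_0,Q_n)\to0 .$$

The proof is in the Appendix. Condition (E1) gives the usual Gaussian local alternatives. Under (E2) the limit experiment need not be Gaussian, and $Q_n$ need not be contiguous to $P_n$.

3.5. *Consistency.* For a fixed alternative we obtain a finite-sample bound. Its orthogonality assumption is the first-order condition for $P$ to be the null distribution nearest to $Q$.

THEOREM 3.5. *Assume* (C1). *Let $r=dQ/dP$ and $\rho=\rho(Q,P)$, and suppose that $\sqrt r-\rho\in\dot{\mathcal P}_0^\perp$ and $\rho^{-2}\le1+1/(30m)$. Then the conditional $p$-value of $L=r^{\otimes n}$ satisfies*

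$$E_Q\,p\le\|\Pi_n\sqrt L\|^2\le\rho^{2(n-30m)}.\tag{6}$$

PROOF. Markov's inequality gives $p\le\Pi_n\sqrt L/\sqrt L$. Multiplying by $L$ and taking expectations gives the first bound. Now write $\sqrt r=\rho(1+u)$, so that $u\in\dot{\mathcal P}_0^\perp$ and $1+\|u\|^2=\rho^{-2}$. By (2),

$$\|\Pi_n\sqrt L\|^2\le\rho^{2n}(1+30m\|u\|^2)\le\rho^{2n}(1+\|u\|^2)^{30m}.\qquad\square$$

The same argument gives $E_Q\,p^0\le\rho^{2n}$ for the oracle. In this bound, all the nuisance parameters together cost $30m$ observations.

## 4. Examples.

4.1. *Decomposable hypotheses.* Write $X=(Y_1,\dots,Y_J)$, where each $Y_j$ is a block of coordinates. Let $Z_1$ be empty. For $j>1$ let $Z_j$ be a possibly empty subvector of $(Y_l,Z_l)$ for some $l<j$. We call $Z_j$ a *separator* and $(Y_j,Z_j)$ a *clique*. A law is *Markov* if each $Y_j$ is independent of $Y_{<j}=(Y_1,\dots,Y_{j-1})$ given $Z_j$. We consider two kinds of hypothesis.

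(G) The coordinates are real and $\mathcal P_0$ consists of the nonsingular Gaussian Markov laws. Here $\mathcal T_j$ is the space of polynomials of degree at most two in the $j$th clique, and $\Delta$ is the largest dimension of a separator. The case $J=1$ is multivariate normality.

(F) The coordinates lie in standard Borel spaces, the separators take finitely many values, and $\mathcal P_0$ consists of all Markov laws. Here $\mathcal T_j$ is the space of bounded measurable functions of the $j$th clique. We let $k(Q)$ be the smallest integer $k$, assumed to exist, with $Q(Z_j=z)\ge1/k$ for all $j$ and $z$. Empty separators give mutual independence. Other cases are conditional independence given a discrete variable, and inhomogeneous Markov chains and trees.

In both cases $\mathcal T=\mathcal T_1+\dots+\mathcal T_J$.

THEOREM 4.1. *For every alternative $Q$ and every $n\ge\nu$ there is a valid, possibly randomized, $p$-value satisfying* (1), *with $\nu$ as follows. The constant $C$ is universal.*

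| Hypothesis | $\nu$ |
|---|---|
| Normality, in any dimension | $186$ |
| Mutual independence of any number of variables | $62$ |
| Type (G) | $C(\Delta+1)$ |
| Type (F) | $248\,k(Q)$ |

THEOREM 4.2. *For hypotheses of type* (G),

$$\sup\Big\{\inf_{P\in\mathcal P_0}\beta_n(P,Q)-\beta_n(\mathcal P_0,Q)\Big\}\to0\qquad\text{as }n/(\Delta+1)\to\infty .$$

*The supremum is over all dimensions, all such hypotheses with separators of dimension at most $\Delta$, and all laws $Q$.*

Both theorems are proved in the Appendix.

NOTES. 1. For a family of alternatives, only the size of the family matters. Suppose that $D\ge\varepsilon^2$ on the family, with a common $\nu\le\varepsilon^{-2}$, and that it is covered by $N$ Hellinger balls of radius $\varepsilon/30$ centered at members. By (1), at most $7\varepsilon^{-2}$ observations give a test with errors at most $0.1$ under the hypothesis and at a center, and hence at most $0.2$ on its ball. Majority voting and Bonferroni's inequality give errors at most $\alpha$ with $O(\varepsilon^{-2}\log(N/\alpha))$ observations.

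2. Some dependence on the separators is necessary, by the argument of [23]. Under $Q$, let $Z$ be uniform on $k$ points and let $U=V$ be an independent fair coin. If $s$ is a uniformly random binary function, the laws with $U=V=s(Z)$ are conditionally independent given $Z$. Their mixture agrees with $Q^n$ when the $Z$'s are distinct. So at least order $\sqrt k$ observations are needed.

To verify (C0) and (C1) we work one block at a time. In a sample of size $m$, let $\mathcal F_j$ be generated by the first $j$ blocks of all the observations. Let $N_j$ be the collection of sample sums of members of $\mathcal T_j$, and let $\mathcal G_j=\sigma(N_1,\dots,N_j)$. Given $w$, put

$$w_j=E[w\mid Y_{\le j}]-E[w\mid Y_{<j}],\qquad W_j=\sum_{i\le m}w_j(X_i).$$

LEMMA 4.1. *Condition* (C0) *holds. If $w\in\dot{\mathcal P}_0^\perp$, then $w_j\perp\mathcal T_j$ and*

$$\Big\|\Pi_m\sum_{i\le m}w(X_i)\Big\|^2\le\sum_j\big\|E[W_j\mid\mathcal G_j]\big\|^2.\tag{7}$$

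PROOF. The conditional law of $N_j$ given $\mathcal F_{j-1}$ depends only on the counts of $Z_j$ in case (F), and only on the sample mean and covariance of $Z_j$ in case (G). These are $\mathcal G_{j-1}$-measurable. By backward induction, $E[\Phi\mid\mathcal F_j]$ is $\mathcal G_j$-measurable whenever $\Phi$ is $\mathcal S_m$-measurable.

It follows that the $j$th block has the same law given $\mathcal F_{j-1}$ and $\mathcal S_m$ as given $\mathcal F_{j-1}$ and $N_j$. In case (F) this law is obtained by permuting the block at random within the strata defined by $Z_j$. In case (G) it is obtained by applying a random rotation of $\mathbf R^m$ which fixes the vector $\mathbf 1$ and the data columns of $Z_j$. Neither depends on $P$, which proves (C0).

The martingale differences $\Phi_j$ of $\Phi$ along $(\mathcal F_j)$ are $\mathcal G_j$-measurable. Hence

$$\Big\langle\sum_iw(X_i),\Phi\Big\rangle=\sum_j\big\langle E[W_j\mid\mathcal G_j],\Phi_j\big\rangle,$$

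and Cauchy–Schwarz gives (7).

Finally, if $t\in\mathcal T_j$, then $\tilde t=t-E[t\mid Z_j]$ belongs to $\mathcal T_j$ and is a martingale difference at step $j$. So $\langle w_j,t\rangle=\langle w_j,\tilde t\rangle=\langle w,\tilde t\rangle=0$. □

4.2. *The Gaussian model.* Here $\Pi_m$ multiplies the data matrix by a Haar-distributed orthogonal $m\times m$ matrix $g$ with $g\mathbf 1=\mathbf 1$.

We use two standard facts [12]. Let $\xi,\xi'$ be jointly Gaussian standard vectors with cross-covariance $\theta I$. If $w=\sum_lw^{(l)}$ is the Hermite expansion of $w$, then Mehler's formula states that

$$Ew(\xi)w(\xi')=\sum_l\theta^l\|w^{(l)}\|^2 .$$

By hypercontractivity, polynomials of degree at most two in a Gaussian vector satisfy $\|t\|_4\le3\|t\|$. So (E2) holds for every hypothesis of type (G).

PROPOSITION 4.1. *For normality, $\|\Pi_m\sum_{i\le m}w(X_i)\|^2\le3\|w\|^2$ for all $m\ge2$ and $w\in\dot{\mathcal P}_0^\perp$. Hence* (C1) *holds with $m=6$.*

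PROOF. We may take $P$ to be standard, so that $w$ has only components of degree $l\ge3$. All entries of $g$ have the same law. By Mehler's formula the left side equals $\sum_lm^2Eg_{11}^l\,\|w^{(l)}\|^2$.

Now $g_{11}=1/m+(1-1/m)\eta$, where $\eta$ is a coordinate of a uniform unit vector in $\mathbf R^{m-1}$. It is symmetric, with $E\eta^2=1/(m-1)$ and $E\eta^4=3/(m^2-1)$. Therefore

$$m^2Eg_{11}^3=3-\frac2m,\qquad m^2Eg_{11}^4=\frac1{m^2}\Big\{6m-5+\frac{3(m-1)^3}{m+1}\Big\}\le3 .$$

For $l>4$ use $|g_{11}|^l\le g_{11}^4$. □

The same ideas quantify the theorem of Kac [15] and Bernstein that only Gaussian laws have independent sum and difference. The earlier stability results that we know for this theorem, and for the related entropy power inequality, involve the dimension or conditions such as log-concavity; see [6, 20].

PROPOSITION 4.2. *Let $X,X'$ be independent with a common law $Q$ that has a density on $\mathbf R^d$. If the law of $(X+X',X-X')$ is within Hellinger distance $\delta$ of a product measure, then $Q$ is within Hellinger distance $22\delta$ of a Gaussian law.*

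The proof is in the Appendix. Since $H^2$ is bounded by the Kullback–Leibler divergence, $\delta^2$ may be taken to be the mutual information between $X+X'$ and $X-X'$.

4.3. *Independence and Markov models.*

PROPOSITION 4.3. *For hypotheses of type* (F), *condition* (C1) *holds at $P$ for every $m\ge2k(P)$. For mutual independence it holds with $m=2$.*

PROOF. Let $I_z$ be the set of observations with $Z_j=z$. Then

$$E[W_j\mid\mathcal F_{j-1},N_j]=\sum_{z:I_z\ne\emptyset}\frac1{|I_z|}\sum_{i,i'\in I_z}w_j(Y_{i,<j},Y_{i',j}).$$

Given the strata, the variables $Y_{i,<j}$ and $Y_{i',j}$ are all independent. Within a stratum $w_j$ has mean zero in each argument. For the second argument this holds by definition, and for the first because $w_j\perp\mathcal T_j$.

The summands are thus orthogonal, and the second moment of the sum is at most

$$\sum_zE[w_j^2\mid Z_j=z]\le k(P)\|w_j\|^2 .$$

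Since $\mathcal G_j\subset\mathcal F_{j-1}\vee\sigma(N_j)$, the right side of (7) is at most $k(P)\|w\|^2$. □

4.4. *Gaussian graphical models.*

PROPOSITION 4.4. *For hypotheses of type* (G), *condition* (C1) *holds at every $P$ with $m=C_0(\Delta+1)$, where $C_0$ is a universal integer.*

PROOF. Fix $j$. Let $\zeta$ be the standardized separator, $\epsilon$ the standardized residual of $Y_j$ on $\zeta$, and $V$ the residual of $Y_{<j}$ on $\zeta$. These three vectors are independent. Write $w_j=w'+w''$ with $w'=E[w_j\mid\zeta,\epsilon]$, and split $W_j=W'+W''$ accordingly.

Rotations of the whole sample that fix $\mathbf 1$ preserve its law and leave $N_1,\dots,N_j$ unchanged. Also, $w'$ is orthogonal to all quadratic polynomials in $(\zeta,\epsilon)$. So Proposition 4.1 gives $\|E[W'\mid\mathcal G_j]\|^2\le3\|w'\|^2$.

Let $M$ be the projection of $\mathbf R^m$ on the span of $\mathbf 1$ and the data columns of $\zeta$. Let $B=\{\max_iM_{ii}>1/16\}$. The rotations just mentioned act transitively on the possible values of $M$, so $B$ is independent of $\mathcal G_j$. By Cauchy–Schwarz,

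$$\|E[W''1_B\mid\mathcal G_j]\|^2\le\Pr(B)\,m\|w''\|^2 .$$

The variable $(M_{11}-1/m)/(1-1/m)$ is a ratio of chi-squared variables with at most $\Delta$ and with $m-1$ degrees of freedom. For $m\ge32$, therefore,

$$\Pr(B)\le m\{\Pr(\chi^2_\Delta>m/64)+\Pr(\chi^2_{m-1}<m/2)\}.$$

By Chernoff's bounds this tends to zero as $m/(\Delta+1)\to\infty$.

On $B^c$ we condition on $\mathcal F_{j-1}$ and $N_j$. This replaces the $i$th term of $W''$ by

$$\bar w_i=E_g\,w''\big(V_i,\zeta_i,(g\epsilon)_i\big),$$

where $g$ is a random rotation fixing the range of $M$ pointwise. Given all the $\zeta$'s and $\epsilon$'s, the $\bar w_i$ are centered functions of the independent $V_i$, and so are orthogonal. Since $w''$ has mean zero in $\epsilon$, Mehler's formula gives

$$E[\bar w_i^2\mid\mathcal F_{j-1}]\le E_g|g_{ii}|\;E[w''(X_i)^2\mid\mathcal F_{j-1}].$$

Here $g_{ii}=M_{ii}+(1-M_{ii})\eta$, where $\eta$ is a coordinate of a uniform unit vector in dimension at least $m-\Delta-1$. Collecting the three terms,

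$$\frac{\|E[W_j\mid\mathcal G_j]\|}{\sqrt m\,\|w_j\|}\le\sqrt{3/m}+\sqrt{\Pr(B)}+\big\{1/16+(m-\Delta-1)^{-1/2}\big\}^{1/2}.$$

The right side is below $2^{-1/2}$ once $m/(\Delta+1)$ is large enough. Now apply (7). □

## APPENDIX

**Proof of Theorem 3.4.** Let $r=dQ_n/dP_n$, $f=\sqrt r-1$ and $L=r^{\otimes n}$. For real $s$ put $\psi=r^{1/2+is}$, with $\psi=0$ where $r=0$. Then

$$\psi=1+(1+2is)f+R,\qquad|R|\le C_s\min(|f|,f^2).$$

Under (E1), $\|R\|=o(n^{-1/2})$. Under (E2), Hölder's inequality bounds the projection of $R$ on $\dot{\mathcal P}_0$ by a constant times

$$\|R\|_{4/3}\le C_s\|f\|^{3/2}=O(n^{-3/4}).$$

In either case (5) applies, so $\|\Pi_nL^{1/2+is}-EL^{1/2+is}\|\to0$ for each $s$.

Every $F\in C_c^\infty(0,\infty)$ can be written as $F(\ell)=\int\ell^{1/2+is}\hat F(s)\,ds$ with $\hat F$ integrable. Since $\|L^{1/2+is}\|=1$, dominated convergence gives

$$\|\Pi_nF(L)-EF(L)\|\to0.\tag{8}$$

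This holds for all such $F$, and also for $F(\ell)=\sqrt\ell$.

Since $EL=1$, we may pass to a subsequence along which the null law of $L$ converges weakly to some $\mu$ on $[0,\infty)$. For each $c\ge0$,

$$\beta_n(P_n,Q_n)\le c\alpha+1-E\min(L,c).$$

Let $n\to\infty$, minimize over $c$, and apply the Neyman–Pearson lemma to $\mu$ and $\ell\,d\mu$. This gives $\limsup\beta_n(P_n,Q_n)\le1-\gamma$, where

$$\gamma=\inf\Big\{\int\ell(1-\chi)\,d\mu:0\le\chi\le1,\ \int\chi\,d\mu\le\alpha\Big\}.$$

Given $\eta>0$, choose $F\in C_c^\infty(0,\infty)$ with $0\le F\le1$, and $\delta>0$, such that

$$\int F\,d\mu<\alpha-\delta,\qquad\int\ell(1-F)\,d\mu\le\gamma+\eta .$$

Let $M>2$ be a continuity point of $\mu$ to the right of the support of $F$. Put $U=\sqrt L\,1\{L>M\}$ and

$$\phi=F(L)\,1\{\Pi_nF(L)\le\alpha-\delta\}+1\{U>\Pi_nU/\delta\}.$$

The two terms have disjoint supports. By Markov's inequality $\phi$ has conditional level at most $\alpha$, so it has level $\alpha$ throughout $\mathcal P_0$. Its type II error satisfies

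$$EL(1-\phi)\le E\,L(1-F(L))1\{L\le M\}+M\,P_n^n\{\Pi_nF(L)>\alpha-\delta\}+\|\Pi_nU\|^2/\delta .$$

The first term has limit at most $\gamma+\eta$. The second tends to zero by (8).

For the third, choose $G\in C_c^\infty(0,\infty)$ with $0\le G(\ell)\le\sqrt\ell\,1\{\ell\le M\}$ and $G(\ell)=\sqrt\ell$ on $[2/M,M/2]$. Then

$$0\le U\le\sqrt L-G(L)\le\sqrt{2/M}\,(1+L).$$

By (8), $\limsup\|\Pi_nU\|^2\le8/M$. Let $M\to\infty$ and then $\eta\to0$. □

For the remaining proofs we need two lemmas. Call $Q$ *regular* if it has a Lebesgue density, in case (G), or if the sample space is finite and $Q$ charges every point, in case (F).

LEMMA A.1. *If $Q$ is regular, the infimum defining $D(Q)$ is attained at some $P\in\mathcal P_0$ with $Q\ll P$. At this $P$, $\sqrt{dQ/dP}-\rho(Q,P)\in\dot{\mathcal P}_0^\perp$.*

PROOF. In case (G), suppose that the mean and covariance leave every compact set of nonsingular parameters. Along a subsequence, either the mass of each ball tends to zero, or the laws concentrate on slabs of vanishing width. In both cases the square roots of the densities tend weakly to zero in $L_2(\mathbf R^d)$. The affinity with $Q$ then tends to zero. Since the Markov constraints are closed, a maximizer of the affinity exists.

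In case (F) a maximizer exists by compactness. If it did not charge every point, some conditional probability $P(Y_j=y\mid Z_j=z)$ would vanish although $P(Z_j=z)>0$. Moving conditional mass $s$ to $y$ would gain order $\sqrt s$ in affinity and lose only $O(s)$. This is a contradiction.

In both cases, for $t\in\mathcal T$ and small $s$, the law proportional to $e^{st}dP$ belongs to $\mathcal P_0$. The Markov property follows by integrating out the blocks in reverse order. Differentiating the affinity at $s=0$ gives the orthogonality. □

LEMMA A.2. *Let $Q$ have a Lebesgue density in case* (G), *and let the sample space be finite in case* (F). *Suppose that $D(Q)>\kappa>0$. One can discard the blocks after some $j$, and add independent noise to the $j$th, in such a way that null laws go to null laws for the first $j$ blocks, and $Q$ goes to a law $Q'$ with $D(Q')=\kappa$. The distributions of the remaining separators are unchanged.*

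PROOF. Let $D_j$ be the value of $D$ for the marginal law of the first $j$ blocks, with $D_0=0$. Take the first $j$ with $D_j>\kappa$. In case (G) replace $Y_j$ by $\sqrt{1-s}\,Y_j+\sqrt s\,\xi$, where $\xi$ is standard normal. In case (F) replace $Y_j$, with probability $s$, by a uniformly chosen value. Both operations preserve the hypothesis and leave $Z_1,\dots,Z_j$ alone.

The resulting law $Q_s$ is continuous in total variation on $0\le s\le1$. In case (G) this is clear for finite mixtures of nonsingular Gaussians, and these are dense. Since $|\rho(Q_s,P)-\rho(Q_{s'},P)|\le H(Q_s,Q_{s'})$, the function $e^{-D(Q_s)/2}$ is continuous. Finally, $D(Q_0)>\kappa$ and $D(Q_1)\le D_{j-1}\le\kappa$. □

**Proof of Theorem 4.1.** In the four rows of the table take $m=6$, $2$, $C_0(\Delta+1)$ and $8k$, where $k=k(Q)$. Then $\nu=31m$. Note that $1/\nu<\log(1+1/(30m))$.

*Step 1.* Let $Q$ be regular with $D(Q)\le\log(1+1/(30m))$, and take $P$ from Lemma A.1. In case (F) we have $H^2(Q,P)\le D(Q)\le1/(4k)$. So $P(Z_j=z)\ge1/(4k)$, that is, $k(P)\le4k$. By Propositions 4.1, 4.3 and 4.4, condition (C1) holds at $P$ in every case. Theorem 3.5 gives

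$$E_Q\,p\le\|\Pi_n\sqrt L\|^2\le e^{-(n-30m)D(Q)}.\tag{9}$$

*Step 2.* Let the sample space be finite and $D(Q)\le1/\nu$, but allow the mass function $q$ to vanish. The kernel $\Pi_n$ is uniform on each atom of $\mathcal S_n$, and null mass functions are constant on atoms. So the middle term of (9) equals

$$\sum_x\big(\Pi_n\sqrt{q^{\otimes n}}\big)^2(x).$$

For any $q$, this bounds the mean of the conditional $p$-value of $q^{\otimes n}$. Both it and $D(Q)$ are continuous in $q$. Mixing $Q$ with a small multiple of the uniform law does not increase $k(Q)$. Apply Step 1 to these mixtures and pass to the limit. The outer inequality in (9) holds for $Q$.

*Step 3.* Let $Q$ be as in Lemma A.2 with $D(Q)>1/\nu$. Apply the lemma with $\kappa=1/\nu$, transform each observation, and use the $p$-value for $Q'$. It is valid for $\mathcal P_0$. Thus for all laws with a density in case (G), and all laws on a finite space in case (F),

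$$E_Q\,p\le\exp\{-(n-30m)\min(D(Q),1/\nu)\}.\tag{10}$$

*Step 4.* In case (G), write $Q=c\tilde Q+(1-c)Q^*$, where $\tilde Q$ has a density and $Q^*$ is carried by a Lebesgue null set. Put $p=0$ if some observation falls in that set, and otherwise use the $p$-value for $\tilde Q$. The case $c=0$ is trivial. For $c>0$ we have $E_Q\,p=c^nE_{\tilde Q}\,p$ and $D(Q)=D(\tilde Q)-\log c$. So (10) holds for $Q$, and it implies (1).

*Step 5.* In case (F), code each coordinate that is not finite valued by a binary sequence. Let $Q^{(l)}$ be the law obtained by keeping $l$ digits. This operation preserves the hypothesis and the separators. We claim that $D(Q^{(l)})\uparrow D(Q)$.

The sequence is increasing and bounded by $D(Q)$; call its limit $D_\infty$. Choose a nearest Markov law at each level. Along a subsequence all their finite-level marginals converge. The limits are consistent and Markov, so they define a Markov law $P$ on the sequence spaces. It satisfies $\rho(Q^{(l)},P^{(l)})\ge e^{-D_\infty/2}$ for every $l$. Affinities converge along increasing $\sigma$-fields, so $\rho(Q,P)\ge e^{-D_\infty/2}$. Mapping unused codes to a fixed value in each coordinate preserves the Markov property and does not decrease this affinity. The claim follows.

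Since $30m<\nu$, applying (10) to $Q^{(l)}$ with $l$ large enough gives (1). □

**Proof of Theorem 4.2.** Removing the singular part of $Q$, as in Step 4, multiplies both optimal type II errors by $c^n$. So we may assume that $Q$ has a density. Consider any sequence of hypotheses and alternatives with $\Delta+1=o(n)$. Along a subsequence, either $nD(Q)\to\infty$ or $nD(Q)$ is bounded.

In the first case, (1) shows that $\beta_n(\mathcal P_0,Q)\to1$. In the second, take $P$ from Lemma A.1. Then (E0) holds, because $\|f\|^2=H^2(Q,P)\le D(Q)$ and the projection of $f$ vanishes. Condition (E2) holds by hypercontractivity, and (C1) holds with $m=o(n)$ by Proposition 4.4. Theorem 3.4 completes the proof. □

**Proof of Proposition 4.2.** Take two independent pairs from $Q$ and exchange their differences, keeping their sums. This multiplies the four observations by the orthogonal matrix

$$g=\tfrac12\mathbf 1\mathbf 1^{\mathsf T}-A,$$

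where $A$ is the $4\times4$ antidiagonal permutation matrix. It satisfies $g\mathbf 1=\mathbf 1$. The exchange preserves the square of any product measure. By the triangle inequality and the subadditivity of $H^2$,

$$H(Q^4,gQ^4)\le2\sqrt2\,\delta .$$

Let $P$ be the nearest Gaussian law. Write $\sqrt{dQ/dP}=\rho(1+u)$ and $\varepsilon=\|u\|$, so that $\varepsilon^2=e^{D(Q)}-1$. Suppose first that $\varepsilon\le0.1$.

We have $\sum_{i,i'}g_{ii'}^l\le1$ for all $l\ge3$. By Lemma A.1 and Mehler's formula, $W=\sum_{i\le4}u(X_i)$ satisfies $\|W-W\circ g\|^2\ge6\varepsilon^2$. The remainder $(1+u)^{\otimes4}-1-W$ has squared norm $6\varepsilon^4+4\varepsilon^6+\varepsilon^8\le7\varepsilon^4$. Hence

$$H(Q^4,gQ^4)\ge(1+\varepsilon^2)^{-2}\big(\sqrt6\,\varepsilon-2\sqrt7\,\varepsilon^2\big)\ge1.88\,\varepsilon .$$

If $\varepsilon>0.1$, use Lemma A.2 to add Gaussian noise until $\varepsilon=0.1$. The noise commutes with $g$, so it does not increase $H(Q^4,gQ^4)$. In both cases $\min(\varepsilon,0.1)\le2\sqrt2\,\delta/1.88$. Finally,

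$$H(Q,P)\le\min(\varepsilon,\sqrt2)\le10\sqrt2\,\min(\varepsilon,0.1)\le22\delta.\qquad\square$$

## REFERENCES

[1] Bai, Z. and Hsing, T. (2005). The broken sample problem. *Probab. Theory Related Fields* **131** 528–552.

[2] Barber, R. F. and Janson, L. (2022). Testing goodness-of-fit and conditional independence with approximate co-sufficient sampling. *Ann. Statist.* **50** 2514–2544.

[3] Bickel, P. J., Ritov, Y. and Stoker, T. M. (2006). Tailor-made tests for goodness of fit to semiparametric hypotheses. *Ann. Statist.* **34** 721–741.

[4] Birgé, L. (1983). Approximation dans les espaces métriques et théorie de l'estimation. *Z. Wahrsch. Verw. Gebiete* **65** 181–237.

[5] Chen, H. and Xia, Y. (2023). A normality test for high-dimensional data based on the nearest neighbor approach. *J. Amer. Statist. Assoc.* **118** 719–731.

[6] Courtade, T. A., Fathi, M. and Pananjady, A. (2018). Quantitative stability of the entropy power inequality. *IEEE Trans. Inform. Theory* **64** 5691–5703.

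[7] Dobriban, E. (2022). Consistency of invariance-based randomization tests. *Ann. Statist.* **50** 2443–2466.

[8] Dolbeault, J., Esteban, M. J., Figalli, A., Frank, R. L. and Loss, M. (2022). Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence. arXiv:2209.08651.

[9] Han, Y. and Niles-Weed, J. (2024). Approximate independence of permutation mixtures. arXiv:2408.09341.

[10] Harrow, A. W. and Montanaro, A. (2013). Testing product states, quantum Merlin–Arthur games and tensor optimization. *J. ACM* **60** Art. 3.

[11] Hoeffding, W. (1952). The large-sample power of tests based on permutations of observations. *Ann. Math. Statist.* **23** 169–192.

[12] Janson, S. (1997). *Gaussian Hilbert Spaces*. Cambridge Univ. Press.

[13] Janssen, A. (2000). Global power functions of goodness of fit tests. *Ann. Statist.* **28** 239–253.

[14] Jiao, S., Wu, Y. and Xu, J. (2025). The broken sample problem revisited: Proof of a conjecture by Bai–Hsing and high-dimensional extensions. Preprint.

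[15] Kac, M. (1939). On a characterization of the normal distribution. *Amer. J. Math.* **61** 726–728.

[16] Kim, I., Balakrishnan, S. and Wasserman, L. (2022). Minimax optimality of permutation tests. *Ann. Statist.* **50** 225–251.

[17] Langsrud, Ø. (2005). Rotation tests. *Stat. Comput.* **15** 53–60.

[18] Le Cam, L. (1973). Convergence of estimates under dimensionality restrictions. *Ann. Statist.* **1** 38–53.

[19] Lehmann, E. L. and Stein, C. (1949). On the theory of some non-parametric hypotheses. *Ann. Math. Statist.* **20** 28–45.

[20] Mahvari, M. M. and Kramer, G. (2023). Stability of Bernstein's theorem and soft doubling for vector Gaussian channels. *IEEE Trans. Inform. Theory* **69** 6231–6250.

[21] Portnoy, S. (1988). Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity. *Ann. Statist.* **16** 356–366.

[22] Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. *IMS Collections* **2** 335–421.

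[23] Shah, R. D. and Peters, J. (2020). The hardness of conditional independence testing and the generalised covariance measure. *Ann. Statist.* **48** 1514–1538.

[24] Waterman, R. P. and Lindsay, B. G. (1996). Projected score methods for approximating conditional scores. *Biometrika* **83** 1–13.
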